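\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\B}{\mathit{banner}}
\newcommand{\G}{\mathcal{G}}

\title{Modules, cores, and optimal $\chi$-binding functions\\ for every excluded forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f^\star_{\mathcal H}(\omega)$ be the largest chromatic number of an $\mathcal H$-free graph with clique number $\omega$. Brause, Gei\ss er, and Schiermeyer proved $f^\star_{\{P_5,\B\}}=f^\star_{\{3K_1\}}$. We extend this result in both forbidden graphs. For $t\geq2$, let $Q_t$ be $K_{2,t}$ with a pendant vertex attached to the side of size two, so that $Q_2$ is the banner. For each forest $T$, we prove:
\begin{enumerate}[(i)]
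\item $f^\star_{\{T,\B\}}(\omega)=f^\star_{\{3K_1\}}(\omega)+\mathcal O(1)$ if $\alpha(T)\geq3$, and the error is zero infinitely often,
\item $f^\star_{\{T,Q_t\}}(\omega)=(1+o(1))f^\star_{\{(t+1)K_1\}}(\omega)=(1+o(1))R(t+1,\omega+1)/t$ if $\alpha(T)\geq t+1$, and
\item $f^\star_{\{K_{1,t+1}\}}(\omega)=f^\star_{\{(t+1)K_1\}}(\omega)$ for all large $\omega$.
\end{enumerate}
The upper bounds in (i) and (ii) hold in every degree-bounded class. All three statements follow from a structure theorem for critical $Q_t$-free graphs in which no second graph is forbidden.
\end{abstract}

\section{Introduction}

Optimal $\chi$-binding functions are rarely known, even asymptotically. One way to find them is to show that the critical graphs of a class lie in a much smaller class. Brause, Gei\ss er, and Schiermeyer~\cite{BGS} did this for several classes without induced $P_5$ or without odd holes. We show that their reduction from banner-free graphs to $3K_1$-free graphs survives, up to an additive constant, when $P_5$ is replaced by an arbitrary forest. We also show that the banner is the first member of an infinite family for which such a reduction holds asymptotically.

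The rest of this section presents the results and fixes notation. Section~2 collects the tools, and Section~3 develops the main technique. Sections~4, 5, and~6 treat $Q_t$-free, banner-free, and $K_{1,t+1}$-free graphs, respectively.

\subsection{Motivation and contribution}

All graphs are finite and simple, and \emph{$H$-free} means that no induced subgraph is isomorphic to $H$. For a set $\mathcal H$ of graphs, the \emph{optimal $\chi$-binding function} of the $\mathcal H$-free graphs, a notion due to Gy\'arf\'as~\cite{G}, is
$$f^\star_{\mathcal H}(\omega)=\max\{\chi(G):G\text{ is $\mathcal H$-free},\ \omega(G)=\omega\}.$$
The \emph{banner} is a four-cycle with a pendant vertex. Two of the four parts of the main theorem of~\cite{BGS} concern this graph:
\begin{equation}\label{eq:bgs}
f^\star_{\{P_5,\B\}}=f^\star_{\{3K_1\}}\qquad\text{and}\qquad f^\star_{\{C_5,C_7,\ldots,\B\}}=f^\star_{\{C_5,3K_1\}}.
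\end{equation}
Their proofs use structure theorems of Karthick, Maffray, and Pastor~\cite{KMP} and of Ho\`ang~\cite{H}, which are specific to these two classes.

For $t\geq2$, let $Q_t$ be obtained from a path $u_1u_2u_3u_4$ by replacing $u_3$ with $t$ pairwise non-adjacent copies. This is the graph $Q[tK_1]$ of~\cite{BGS}. The graph $Q_2$ is the banner, and $Q_t$ contains both $K_{2,t}$ and $K_{1,t+1}$ as induced subgraphs. With $R$ denoting the Ramsey number, the closest results we know for larger forbidden graphs are the following.
\begin{itemize}
\item Gy\'arf\'as~\cite{G} showed $(R(t+1,\omega+1)-1)/t\leq f^\star_{\{K_{1,t+1}\}}(\omega)\leq R(t+1,\omega)$.
\item Chudnovsky and Seymour~\cite{CS} showed that connected $K_{1,3}$-free graphs with independence number at least $3$ satisfy $\chi\leq2\omega$. This closes the above gap for $t=2$.
\item Nguyen and Oum~\cite{NO} showed $f^\star_{\{T,K_{s,s}\}}(\omega)\leq C(T,s)\cdot R(s,\omega+1)$ for each forest $T$.
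\end{itemize}
Prime banner-free graphs are $K_{2,3}$-free~\cite{BKLM}. Hence the last result and the decomposition in~\cite{BGS} bound $f^\star_{\{T,\B\}}$ by a multiple of $f^\star_{\{3K_1\}}$, with a factor depending on $T$. For $K_{3,3}$-free graphs such a factor is unavoidable, as we note in Section~5. We show that for the banner, and for every $Q_t$, it can be removed.

A hereditary class $\G$ is \emph{degree-bounded} if, for each $s$, its members without a (not necessarily induced) subgraph $K_{s,s}$ have bounded average degree. Examples are the $T$-free graphs for any forest $T$~\cite{KP} and the graphs without an induced subdivision of any fixed graph~\cite{KO}. We write $f^\star_{\G,H}$ for the optimal $\chi$-binding function of the $H$-free members of $\G$, and we give all binding functions the value $0$ at $0$.

\begin{theorem}\label{thm:main}
Let $t\geq2$, and let $\G$ be a degree-bounded class containing all $(t+1)K_1$-free graphs.
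\begin{enumerate}[\rm (i)]
\item If $t=2$, then there is a constant $c$ such that
$$f^\star_{\{3K_1\}}(\omega)\leq f^\star_{\G,\B}(\omega)\leq f^\star_{\{3K_1\}}(\omega)+c$$
for each $\omega$, and the first inequality is an equality for infinitely many $\omega$. If $\G$ is also closed under joins, then there is a constant $j_0$ such that, for each $\omega\geq j_0$,
$$f^\star_{\G,\B}(\omega)=\max_{0\leq j\leq j_0}\left\{f^\star_{\{3K_1\}}(\omega-j)+f^\star_{\G,\B}(j)\right\}.$$
\item $f^\star_{\G,Q_t}(\omega)=f^\star_{\{(t+1)K_1\}}(\omega)+\mathcal O(\omega^{t-1/9})=(1+o(1))\,R(t+1,\omega+1)/t$.
\item $f^\star_{\{K_{1,t+1}\}}(\omega)=f^\star_{\{(t+1)K_1\}}(\omega)$ for all sufficiently large $\omega$.
\end{enumerate}
\end{theorem}

The assumption that $\G$ contains all $(t+1)K_1$-free graphs is needed only for the lower bounds. It holds for the $T$-free graphs whenever $\alpha(T)\geq t+1$, and this class is closed under joins unless the forest $T$ is a star. Part~(iii) closes Gy\'arf\'as' gap for every star.

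Theorem~\ref{thm:main} also gives an even counterpart of the second identity in~\eqref{eq:bgs}:
$$f^\star_{\{C_6,C_8,\ldots,\B\}}(\omega)=f^\star_{\{3K_1\}}(\omega)+\mathcal O(1).$$
Indeed, if two vertices are linked by three internally disjoint paths of length $3$, then every subdivision of the resulting graph has an induced even cycle of length at least $6$.

These bounds come from the following description of critical graphs. A graph is \emph{$m$-sparse} if, for any two (not necessarily disjoint) vertex sets $A,B$ of size at least $m$, at most $\frac78|A||B|$ pairs of $A\times B$ are adjacent. This is a special case of a notion of Fox, Nenadov, and Pham~\cite{FNP}.

\begin{theorem}\label{thm:critical}
For each $t\geq2$, there is an integer $c_t$ such that every critical $Q_t$-free graph is a join of one or more critical graphs $G$, each of which is of one of the following types.
\begin{enumerate}[\rm (a)]
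\item $G$ is $c_t\,\omega(G)^{t-1}$-sparse.
\item $G$ is $(2t-1)K_1$-free, any $t+1$ of its vertices have a common neighbour, and it can be made $(t+1)K_1$-free by deleting at most $c_t\,\omega(G)^{t-1/9}$ vertices.
\end{enumerate}
In particular, for $t=2$ the graphs of type~{\rm(b)} are $3K_1$-free.
\end{theorem}

One would like to take $c=0$ in Theorem~\ref{thm:main}~(i) for all large $\omega$. We do not prove this. We show instead that it is equivalent to a statement about $3K_1$-free graphs alone.

\begin{cor}\label{cor:exact}
The following are equivalent.
\begin{enumerate}[\rm (i)]
\item For each forest $T$ with $\alpha(T)\geq3$, we have $f^\star_{\{T,\B\}}(\omega)=f^\star_{\{3K_1\}}(\omega)$ for all large $\omega$.
\item $f^\star_{\{3K_1\}}(\omega+2)-f^\star_{\{3K_1\}}(\omega)\to\infty$ as $\omega\to\infty$.
\end{enumerate}
\end{cor}

The second statement is a close relative of the question of Erd\H os and S\'os whether $R(3,k+1)-R(3,k)\to\infty$, which to our knowledge is open.

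\subsection{Notation and terminology}

We write $\bar G$ for the complement of $G$. For a vertex $v$, its neighbourhood is $N_G(v)$, and $N_G[v]=N_G(v)\cup\{v\}$. For a vertex set $S$, we put $N_G[S]=\bigcup_{v\in S}N_G[v]$. Subscripts are dropped when the graph is clear, and then $\alpha(S)$ is the independence number of the subgraph induced by $S$.

Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. The \emph{join} of vertex-disjoint graphs is obtained by making them pairwise complete. Both $\chi$ and $\omega$ are additive under joins.

A non-empty set $M\subseteq V(G)$ is a \emph{module} if every vertex outside $M$ is complete or anti-complete to $M$. It is \emph{proper} if $M\neq V(G)$. A graph and its complement have the same modules.

A graph $G$ is \emph{critical} if $\chi(G-v)<\chi(G)$ for each vertex $v$. Such a graph is connected and has minimum degree at least $\chi(G)-1$. Every graph has a critical induced subgraph with the same chromatic number.

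Finally, a graph is \emph{$d$-expanding} if $|N[J]|\geq d|J|$ for each independent set $J$. Here we allow the graph without vertices.

\section{Preliminaries}

The Erd\H os--Szekeres bound $R(s,k+1)\leq\binom{k+s-1}{s-1}$ implies, for $s,k\geq1$, that
\begin{equation}\label{eq:es}
\text{a $K_s$-free graph with independence number at most $k$ has at most $(2k)^{s-1}$ vertices.}
\end{equation}
In the other direction, we use the following theorem. For the banner, Kim's earlier bound $R(3,k)=\Omega(k^2/\log k)$~\cite{Kim} suffices.

\begin{theorem}[Brada\v c~\cite{B}]\label{thm:ramsey}
For each fixed $s\geq3$, we have $R(s,k)=\Omega\big(k^{s-1}/(\log k)^{2s-4}\big)$.
\end{theorem}

\begin{lemma}\label{lem:f}
For $t\geq2$, the function $f=f^\star_{\{(t+1)K_1\}}$ is superadditive and increasing, and
$$\frac{R(t+1,\omega+1)-1}{t}\leq f(\omega)\leq\frac{R(t+1,\omega+1)}{t}+(2\omega)^{t-1}.$$
\end{lemma}
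\begin{proof}
Joins of $(t+1)K_1$-free graphs are $(t+1)K_1$-free, which gives the first two claims. The lower bound holds because a colour class has at most $t$ vertices. For the upper bound, remove independent sets of size $t$ for as long as possible. By~\eqref{eq:es}, applied to the complement, at most $(2\omega)^{t-1}$ vertices remain.
\end{proof}

Degree-boundedness enters only through the next theorem. Its use for colouring follows Nguyen and Oum~\cite{NO}.

\begin{theorem}[Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST}]\label{thm:hmst}
For each $k$, there is a constant $C$ such that, for all $m\geq1$, every $m$-sparse graph with average degree at least $Cm$ has an induced bipartite subgraph without four-cycles and with average degree at least $k$.
\end{theorem}

\begin{cor}\label{cor:sparse}
For each degree-bounded class $\G$, there is a constant $D_0$ such that every critical $m$-sparse graph $G\in\G$ satisfies $\chi(G)\leq D_0m$.
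\end{cor}
\begin{proof}
Choose $k$ larger than the average degree of every member of $\G$ without a subgraph $K_{2,2}$. By Theorem~\ref{thm:hmst}, $G$ has average degree less than $Cm$. Its minimum degree is at least $\chi(G)-1$, so $D_0=C+1$ suffices.
\end{proof}

The following lemma is an instance of the method of clique-separators of modules from~\cite{BGS}. We include the short proof.

\begin{lemma}\label{lem:module}
Let $G$ be a critical $Q_t$-free graph such that $\bar G$ is connected. Then no proper module of $G$ contains an independent set of size $t$.
\end{lemma}
\begin{proof}
Suppose that a proper module $M$ contains such a set $S$. Let $U$ and $W$ be the sets of vertices outside $M$ that are complete and anti-complete to $M$, respectively. Since $\bar G$ is connected, $W\neq\emptyset$.

If $w\in W$ is adjacent to exactly one of two non-adjacent vertices $u,u'\in U$, then $S\cup\{u,u',w\}$ induces $Q_t$. Hence the vertex sets $U_1,\ldots,U_r$ of the components of $\bar G[U]$ are modules of $G$. They are pairwise complete in $G$.

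Fix an optimal colouring of each $G[U_i]$, and colour each of $G-M$ and $G-W$ with $\chi(G)-1$ colours. In both colourings, recolour each $U_i$ according to its fixed colouring, using only colours that already occur on $U_i$. The colourings remain proper because $U_i$ is a module. Distinct sets $U_i$ carry disjoint sets of colours, so after a permutation of colours the two colourings agree on $U$. As $M$ is anti-complete to $W$, they combine to a proper colouring of $G$ with $\chi(G)-1$ colours, a contradiction.
\end{proof}

We also need Gallai's theorem~\cite{Ga}: if $G$ has at least two vertices and both $G$ and $\bar G$ are connected, then the maximal proper modules of $G$ partition $V(G)$. Our last tool is a simple deletion argument.

\begin{lemma}\label{lem:peel}
Let $d>0$. A graph with independence number at most $k$ can be made $d$-expanding by deleting at most $dk$ vertices.
\end{lemma}
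\begin{proof}
While the current graph has an independent set $J$ with $|N[J]|<d|J|$, delete $N[J]$. The sets $J$ used are pairwise disjoint and anti-complete, so their sizes sum to at most $k$.
\end{proof}

\section{The technique}

It is convenient to work in the complement. Throughout this section, $t\geq2$ is fixed, $H$ is a graph whose complement is $Q_t$-free, and all neighbourhoods, cliques, and independent sets are taken in $H$. The complement of $Q_t$ is a clique of size $t+1$ with a path of length two attached at one vertex. Thus:
\begin{equation}\label{eq:tail}
\text{if $apq$ is an induced path, then $N(a)\setminus(N[p]\cup N[q])$ contains no clique of size $t$.}
\end{equation}

We present two configurations that force modules. The first is a large clique. For $t=2$, the next lemma contains the fact from~\cite{BKLM} mentioned in Section~1.

\begin{lemma}\label{lem:clique}
If $K$ is a clique of size $2t-1$, then the vertex set of each component of $H-N[K]$ is a proper module of $H$.
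\end{lemma}
\begin{proof}
Let $M$ be such a set, and suppose that $v\notin M$ has a neighbour and a non-neighbour in $M$. Then $v\notin K$, and $v$ has a neighbour $x\in K$. As $H[M]$ is connected, there is an induced path $vpq$ with $p,q\in M$. By~\eqref{eq:tail}, $v$ has at most $t-1$ neighbours in $K$. So $K\setminus N(v)$ is a clique of size at least $t$ in $N(x)\setminus(N[v]\cup N[p])$. This contradicts~\eqref{eq:tail} for the induced path $xvp$.
\end{proof}

The second configuration is a connected set that is large compared with both its degrees and its independence number. Put
$$\varepsilon=\frac1{8t}\qquad\text{and}\qquad C=2^{t-1}(16t)^{2t-2}.$$
A non-empty set $X\subseteq V(H)$ is a \emph{core} if
\begin{enumerate}[(C1)]
\item $H[X]$ is connected,
\item $|N[x]\cap X|\leq\varepsilon|X|$ for each $x\in X$, and
\item $(2\alpha(X))^{t-1}\leq\varepsilon|X|$.
\end{enumerate}
By~\eqref{eq:es} and (C3),
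\begin{equation}\label{eq:core}
\text{any set of more than $\varepsilon|X|$ vertices of a core $X$ contains a clique of size $t$.}
\end{equation}
Every large set contains one of the two configurations.

\begin{lemma}\label{lem:find}
If $Y\subseteq V(H)$ contains neither a core nor a clique of size $2t-1$, then $|Y|\leq C\alpha(Y)^{t-1}$.
\end{lemma}
\begin{proof}
For non-empty $Y$, let $\varphi(Y)=|Y|/(2\alpha(Y))^{t-1}$. We prove by induction on $s\geq1$ that $\varphi(Y)<(2/\varepsilon)^s$ whenever $Y$ contains neither a core nor a clique of size $s+1$. The lemma is the case $s=2t-2$.

Suppose that $\varphi(Y)\geq(2/\varepsilon)^s$. Order and independence number are additive over components, and $x\mapsto x^{t-1}$ is superadditive. Hence some component of $H[Y]$ has a vertex set $X$ with $\varphi(X)\geq\varphi(Y)$. This set satisfies (C1) and (C3), and $\varepsilon|X|\geq2$. Since $X$ is not a core, some $x\in X$ violates (C2). Then $Y'=N(x)\cap X$ has at least $\varepsilon|X|/2$ vertices and contains no clique of size $s$. For $s=1$ this is impossible. For $s\geq2$ we obtain $\varphi(Y')\geq(2/\varepsilon)^{s-1}$, contrary to the induction hypothesis.
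\end{proof}

In the absence of suitable modules, a single core, however small, controls the whole graph.

\begin{lemma}\label{lem:core}
Suppose that $H$ has a core and that no proper module of $H$ contains a clique of size $t$. Then the following hold.
\begin{enumerate}[\rm (i)]
\item $|N[v]\cap X|\leq3\varepsilon|X|$ for each vertex $v$ and each core $X$.
\item $H$ is $K_{2t-1}$-free.
\item $|Y|\leq C\alpha(Y)^{t-1}$ for each vertex $v$ and each $Y\subseteq N(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a core, and let $S$ be the set of vertices $v$ with $|N[v]\cap X|\leq3\varepsilon|X|$. By (C2), $X\subseteq S$. Let $M$ be the vertex set of the component of $H[S]$ that contains $X$. We claim that each $v\notin S$ is complete to $M$.

Suppose first that $v$ is not complete to $X$. By (C1), there is an induced path $vpq$ with $p,q\in X$. By (C2), more than $3\varepsilon|X|-2\varepsilon|X|$ vertices of $X$ lie in $N(v)\setminus(N[p]\cup N[q])$. This contradicts~\eqref{eq:tail} and~\eqref{eq:core}, so $v$ is complete to $X$.

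Now suppose that $v$ is not complete to $M$. Then there is an induced path $vpq$ with $p,q\in M$. At least $(1-6\varepsilon)|X|>\varepsilon|X|$ vertices of $X$ lie in $N(v)\setminus(N[p]\cup N[q])$, which gives the same contradiction. This proves the claim.

As $S\setminus M$ is anti-complete to $M$, the set $M$ is a module. It contains a clique of size $t$ by~\eqref{eq:core}. Therefore $M=V(H)$, and (i) follows.

Suppose that $K$ is a clique of size $2t-1$. By (i),
$$|X\setminus N[K]|\geq\big(1-3(2t-1)\varepsilon\big)|X|>|X|/4>\varepsilon|X|.$$
By~\eqref{eq:core}, some component of $H-N[K]$ contains a clique of size $t$. Its vertex set is a proper module by Lemma~\ref{lem:clique}. This contradiction proves (ii).

Finally, (i) shows that no core is contained in the neighbourhood of a vertex. So (iii) follows from (ii) and Lemma~\ref{lem:find}.
\end{proof}

For $t=2$, Lemma~\ref{lem:core} already shows that $H$ is $K_{t+1}$-free. For larger $t$, cliques of size $t+1$ may occur, but few vertices meet all of them.

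\begin{lemma}\label{lem:few}
Let $t\geq3$ and $\alpha(H)\leq k$. Suppose that
\begin{equation}\label{eq:N}
|Y|\leq C\alpha(Y)^{t-1}\quad\text{for each vertex $v$ and each $Y\subseteq N(v)$.}
\end{equation}
Then $H$ can be made $K_{t+1}$-free by deleting $\mathcal O(k^{t-1/9})$ vertices.
\end{lemma}
\begin{proof}
All implicit constants depend only on $t$. Put $\Delta=2Ck^{t-1}$. By~\eqref{eq:N}, each closed neighbourhood has at most $\Delta$ vertices. A maximal independent set is dominating, so $|V(H)|\leq k\Delta$. We may therefore assume that $k$ is large.

Let $d=k^{t-10/9}$. By Lemma~\ref{lem:peel}, we can make $H$ $d$-expanding by deleting at most $k^{t-1/9}$ vertices. All hypotheses pass to induced subgraphs. Thus we may assume that $H$ is $d$-expanding, and it suffices to derive a contradiction from the existence of a clique $K$ of size $t+1$.

\medskip
\noindent\textit{Step 1: an edge with many common neighbours.}
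Fix $a\in K$, and let $P$ be the set of vertices outside $K$ whose only neighbour in $K$ is $a$. If some $p\in P$ had a neighbour $q\notin N[K]$, then $apq$ and $K\setminus\{a\}$ would contradict~\eqref{eq:tail}. Hence $N[P]\subseteq N[K]$, and expansion gives
$$\alpha(P)\leq(t+1)\Delta/d=\mathcal O(k^{1/9}).$$
By~\eqref{eq:N}, $|P|=\mathcal O(k^{(t-1)/9})=o(d)$. Since $|N[a]|\geq d$, some $b\in K\setminus\{a\}$ satisfies $|N(a)\cap N(b)|\geq d/(2t)$.

Put $d_1=d/(4tk)$. By Lemma~\ref{lem:peel}, there is a set $Y\subseteq N(a)\cap N(b)$ such that $|Y|\geq d/(4t)$ and $H[Y]$ is $d_1$-expanding. We write $N_Y(v)=N(v)\cap Y$. Let $m=k^{t-16/9}$ and
$$U=\{v\notin N[a]\cup N[b]:|N_Y(v)|\leq m\}.$$
Since $\sum_v|N_Y(v)|\leq|Y|\Delta\leq\Delta^2$, we have
\begin{equation}\label{eq:U}
|V(H)\setminus U|\leq2\Delta+\Delta^2/m=\mathcal O(k^{t-2/9}).
\end{equation}

\medskip
\noindent\textit{Step 2: adjacent vertices of $U$ have nearly the same neighbours in $Y$.}
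Let $pq$ be an edge of $H[U]$. Put $S=N_Y(p)\cup N_Y(q)$ and $Z=N_Y(p)\setminus N_Y(q)$, and let $y\in Z$. Then $ypq$ is an induced path, and
$$\{a,b\}\cup(N_Y(y)\setminus S)\subseteq N(y)\setminus(N[p]\cup N[q]).$$
The vertices $a,b$ are adjacent and complete to $Y$. So~\eqref{eq:tail} shows that $N_Y(y)\setminus S$ contains no clique of size $t-2$. By~\eqref{eq:es}, it has at most $(2k)^{t-3}$ vertices. Consequently, each independent set $J\subseteq Z$ satisfies
$$d_1|J|\leq|N[J]\cap Y|\leq2m+(2k)^{t-3}|J|.$$
As $d_1=k^{t-19/9}/(4t)$, it follows that $\alpha(Z)=\mathcal O(k^{1/3})$. By~\eqref{eq:N}, there is a number $e\geq1$ with $e=\mathcal O(k^{(t-1)/3})$ such that
\begin{equation}\label{eq:e}
|N_Y(p)\setminus N_Y(q)|\leq e\quad\text{for all adjacent }p,q\in U.
\end{equation}

\medskip
\noindent\textit{Step 3: few vertices of $U$ have many neighbours in $Y$.}
Let $U_1=\{v\in U:|N_Y(v)|\geq4e\}$. We claim that
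\begin{equation}\label{eq:U1}
|U_1|\leq k^{t-2/9}.
\end{equation}
Otherwise, Lemma~\ref{lem:peel} gives a non-empty set $U_2\subseteq U_1$ such that $H[U_2]$ is $d_2$-expanding, where $d_2=k^{t-11/9}$. Choose $p\in U_2$. It has at least $d_2-1$ neighbours in $U_2$. By~\eqref{eq:N} and $t\geq3$, these include an independent set $J$ of size $\Omega(k^{8/9})$. Hence $W=N[J]\cap U_2$ has size $\Omega(k^{t-1/3})$.

Each vertex of $W$ has distance at most $2$ from $p$ in $H[U]$. By~\eqref{eq:e}, it is adjacent to all but at most $2e$ vertices of $N_Y(p)$, and thus to at least half of them. Counting the edges between $W$ and $N_Y(p)$ yields $|W|\leq2\Delta=\mathcal O(k^{t-1})$. This contradiction proves~\eqref{eq:U1}.

\medskip
\noindent\textit{Step 4: an independent set that does not expand.}
There are at most $4ek\Delta$ edges between $Y$ and $U\setminus U_1$. So at least half of the vertices of $Y$ have at most
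$$8ek\Delta/|Y|=\mathcal O\big(k^{(t-1)/3+10/9}\big)$$
neighbours in $U\setminus U_1$. This quantity is $o(d)$, because $(t-1)/3+10/9<t-10/9$ for $t\geq3$. By~\eqref{eq:N}, these vertices of $Y$ include an independent set $J$ of size $\Omega(k^{17/18})$. By~\eqref{eq:U} and~\eqref{eq:U1},
$$d|J|\leq|N[J]|\leq\mathcal O(k^{t-2/9})+o(d)\,|J|.$$
Hence $d|J|=\mathcal O(k^{t-2/9})$. But $d|J|=\Omega(k^{t-1/6})$, which is the desired contradiction.
\end{proof}

\section{$Q_t$-free graphs}

Here we prove Theorem~\ref{thm:critical} and then deduce Theorem~\ref{thm:main}~(ii).

\medskip

Every graph is the join of the subgraphs induced by the components of its complement. If the graph is critical, then so is each of these subgraphs, since $\chi$ is additive under joins. It therefore suffices to show that a critical $Q_t$-free graph $G$ for which $H=\bar G$ is connected has type (a) or (b). A single vertex has type (a), so let $|V(G)|\geq2$. Put $k=\omega(G)=\alpha(H)$. By Lemma~\ref{lem:module}, no proper module contains a clique of $H$ of size $t$.

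\medskip
\noindent\textit{Case 1: $H$ has a core $X$.}
\medskip

By Lemma~\ref{lem:core}~(ii), $G$ is $(2t-1)K_1$-free. Let $S$ be a set of $t+1$ vertices. Since $3(t+1)\varepsilon<1$, Lemma~\ref{lem:core}~(i) gives a vertex in $X\setminus N_H[S]$, and this vertex is a common neighbour of $S$ in $G$.

If $t=2$, then $G$ is already $(t+1)K_1$-free. If $t\geq3$, then Lemma~\ref{lem:core}~(iii) and Lemma~\ref{lem:few} show that it becomes so after deleting $\mathcal O(k^{t-1/9})$ vertices. Hence $G$ has type (b), provided that $c_t$ is large enough.

\medskip
\noindent\textit{Case 2: $H$ has no core.}
\medskip

Let $u,v$ be non-adjacent in $G$ with more than $Ck^{t-1}$ common neighbours. By Lemma~\ref{lem:find}, these neighbours include a clique $K$ of $H$ of size $2t-1$. Then $uv$ is an edge of $H-N_H[K]$. By Lemma~\ref{lem:clique}, $u$ and $v$ lie in a common proper module.

Suppose that $G$ is not $3Ck^{t-1}$-sparse, and let $A,B$ witness this. Let $A'$ be the set of vertices of $A$ that have at least $\frac34|B|$ neighbours in $B$ in the graph $G$. Fewer than $\frac18|A||B|$ pairs of $A\times B$ are non-adjacent, so
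$$|A'|>|A|/2>(2k)^{t-1}.$$
By~\eqref{eq:es}, $A'$ contains a set $S$ of size $t$ that is independent in $G$. Any two vertices of $S$ have at least $|B|/2>Ck^{t-1}$ common neighbours, and so they lie in a common proper module. By Gallai's theorem, all of $S$ lies in one maximal proper module. This contradicts Lemma~\ref{lem:module}. Hence $G$ has type (a) whenever $c_t\geq3C$, and Theorem~\ref{thm:critical} is proved.\hfill$\square$

\medskip

We turn to Theorem~\ref{thm:main}~(ii), and write $f=f^\star_{\{(t+1)K_1\}}$. Since $\alpha(Q_t)=t+1$, every $(t+1)K_1$-free graph is a $Q_t$-free member of $\G$. Thus $f^\star_{\G,Q_t}\geq f$.

By Corollary~\ref{cor:sparse}, there is a constant $D$, depending on $\G$ and $t$, such that
\begin{equation}\label{eq:D}
\chi(F)\leq D\,\omega(F)^{t-1}\quad\text{for each critical graph $F\in\G$ of type (a).}
\end{equation}
Let $G\in\G$ be $Q_t$-free with clique number $\omega$. Apply Theorem~\ref{thm:critical} to a critical induced subgraph of $G$ with chromatic number $\chi(G)$. This writes it as a join of graphs $G_1,\ldots,G_r\in\G$ whose clique numbers $\omega_i$ sum to at most $\omega$. For either type,
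$$\chi(G_i)\leq f(\omega_i)+(D+c_t)\,\omega_i^{t-1/9}.$$
Both terms on the right are increasing and superadditive functions of $\omega_i$. Summing over $i$ gives
$$\chi(G)\leq f(\omega)+(D+c_t)\,\omega^{t-1/9},$$
which proves the first equality in (ii). By Theorem~\ref{thm:ramsey}, $\omega^{t-1/9}=o(R(t+1,\omega+1))$, so the second equality follows from Lemma~\ref{lem:f}.\hfill$\square$

\section{Banner-free graphs}

This section contains the proofs of Theorem~\ref{thm:main}~(i) and Corollary~\ref{cor:exact}. We write $f=f^\star_{\{3K_1\}}$ and $g=f^\star_{\G,\B}$. By Section~4, $g$ is finite and $g\geq f$.

\medskip

Let $G\in\G$ be banner-free with clique number $\omega$, and decompose a critical induced subgraph with chromatic number $\chi(G)$ by Theorem~\ref{thm:critical}. Let $j$ be the sum of the clique numbers of the parts of type (a). By~\eqref{eq:D}, their join has chromatic number at most $\min\{Dj,g(j)\}$. The join of the remaining parts is $3K_1$-free and has clique number at most $\omega-j$. Therefore
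\begin{equation}\label{eq:conv}
g(\omega)\leq\max_{0\leq j\leq\omega}\big\{f(\omega-j)+\min\{Dj,g(j)\}\big\}.
\end{equation}

Since $f(j)/j\to\infty$, there is a $j_0\geq2$ such that $f(j)\geq Dj$ for all $j>j_0$. By superadditivity, the terms of~\eqref{eq:conv} with $j>j_0$ are at most $f(\omega)$, which is the term with $j=0$. Thus the maximum may be restricted to $j\leq j_0$. In particular, $g(\omega)\leq f(\omega)+Dj_0$.

The sequence $f(\omega)-D\omega$ tends to infinity, so infinitely many of its terms are at least as large as all earlier ones. For each such $\omega$, we have $f(\omega-j)+Dj\leq f(\omega)$ for all $j\leq\omega$. Then~\eqref{eq:conv} gives $g(\omega)=f(\omega)$.

Finally, let $\G$ be closed under joins. The complement of the banner is connected, so joins of banner-free graphs are banner-free. Hence $g(\omega)\geq f(\omega-j)+g(j)$ for all $j\leq\omega$. Together with~\eqref{eq:conv}, restricted to $j\leq j_0$, this gives the formula in Theorem~\ref{thm:main}~(i).\hfill$\square$

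\medskip

Next we prove Corollary~\ref{cor:exact}. Assume its statement~(ii), and let $\G$ be the class of $T$-free graphs. If $\omega$ is large and $2\leq j\leq j_0$, then
$$f(\omega-j)+Dj\leq f(\omega-2)+Dj_0\leq f(\omega).$$
Moreover, $f(\omega-1)+g(1)=f(\omega-1)+1\leq f(\omega)$. By~\eqref{eq:conv}, $g(\omega)=f(\omega)$.

Conversely, assume statement~(i), and let $s\geq2$. By Erd\H os~\cite{E}, there is a graph $F$ of girth at least $5$ with $|V(F)|/\alpha(F)\geq s$. It is banner-free, $\omega(F)=2$, and $\chi(F)\geq s$. Let $n>\max\{|V(F)|,4\}$. The complements of $P_n$ and of the banner are connected. So the join of $F$ with any $3K_1$-free graph is $(P_n,\B)$-free. For all large $\omega$, we obtain
$$f(\omega+2)=f^\star_{\{P_n,\B\}}(\omega+2)\geq f(\omega)+s.$$
As $s$ is arbitrary, statement~(ii) follows.\hfill$\square$

\medskip

The same graph $F$ shows that the factor in the theorem of Nguyen and Oum must depend on the forest when $K_{3,3}$ is excluded. Replace each vertex of $F$ by a module inducing a $3K_1$-free graph with $R(3,k+1)-1$ vertices and clique number $k$. The result is $P_n$-free, since an induced $P_n$ would lie in one of these modules or meet each at most once. It is $K_{3,3}$-free, since the two sides of an induced $K_{3,3}$ would meet disjoint sets of at least two modules each, giving a four-cycle in $F$. Its clique number is $2k$, and its chromatic number is at least $s(R(3,k+1)-1)/2$. As $R(3,k)=\Theta(k^2/\log k)$~\cite{AKS,Kim}, this is at least an absolute positive constant times $s\cdot f(2k)$.

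\section{$K_{1,t+1}$-free graphs}

It remains to prove Theorem~\ref{thm:main}~(iii). Let $f=f^\star_{\{(t+1)K_1\}}$. Every $(t+1)K_1$-free graph is $K_{1,t+1}$-free, so $f^\star_{\{K_{1,t+1}\}}\geq f$.

\medskip

For the upper bound, it suffices to consider a critical $K_{1,t+1}$-free graph $G$ with clique number at most $\omega$. It is $Q_t$-free, so Theorem~\ref{thm:critical} applies.

Suppose that $G$ is a join of at least two graphs or has type (b). In either case, an independent set of size $t+1$ would have a common neighbour and hence would give an induced $K_{1,t+1}$. So $G$ is $(t+1)K_1$-free, and $\chi(G)\leq f(\omega)$.

Otherwise, $G$ has type (a). The $K_{1,t+1}$-free graphs form a degree-bounded class, so $\chi(G)\leq D\omega^{t-1}$ by~\eqref{eq:D}. By Theorem~\ref{thm:ramsey} and Lemma~\ref{lem:f}, this is at most $f(\omega)$ for all large $\omega$. The proof of Theorem~\ref{thm:main} is complete.\hfill$\square$

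\begin{thebibliography}{99}
\small
\bibitem{AKS} M. Ajtai, J. Koml\'os, and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980).
\bibitem{B} D. Brada\v c, Off-diagonal Ramsey numbers, arXiv:2605.28793.
\bibitem{BKLM} A. Brandst\"adt, T. Klembt, V. V. Lozin, and R. Mosca, On independent vertex sets in subclasses of apple-free graphs, \emph{Algorithmica} 56 (2010).
\bibitem{BGS} C. Brause, M. Gei\ss er, and I. Schiermeyer, Homogeneous sets, clique-separators, critical graphs, and optimal $\chi$-binding functions, arXiv:2005.02250.
\bibitem{CS} M. Chudnovsky and P. Seymour, Claw-free graphs VI. Colouring, \emph{J. Combin. Theory Ser. B} 100 (2010).
\bibitem{E} P. Erd\H os, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959).
\bibitem{FNP} J. Fox, R. Nenadov, and H. T. Pham, The largest subgraph without a forbidden induced subgraph, \emph{Combinatorica} (2025).
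\bibitem{Ga} T. Gallai, Transitiv orientierbare Graphen, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967).
\bibitem{G} A. Gy\'arf\'as, Problems from the world surrounding perfect graphs, \emph{Zastos. Mat.} 19 (1987).
\bibitem{H} C. T. Ho\`ang, On the structure of (banner, odd hole)-free graphs, arXiv:1510.02324.
\bibitem{HMST} Z. Hunter, A. Milojevi\'c, B. Sudakov, and I. Tomon, $C_4$-free subgraphs of high degree with geometric applications, arXiv:2506.23942.
\bibitem{KMP} T. Karthick, F. Maffray, and L. Pastor, Polynomial cases for the vertex coloring problem, arXiv:1709.07712.
\bibitem{KP} H. A. Kierstead and S. G. Penrice, Radius two trees specify $\chi$-bounded classes, \emph{J. Graph Theory} 18 (1994).
\bibitem{Kim} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995).
\bibitem{KO} D. K\"uhn and D. Osthus, Induced subdivisions in $K_{s,s}$-free graphs of large average degree, \emph{Combinatorica} 24 (2004).
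\bibitem{NO} T. H. Nguyen and S. Oum, Ramsey-type $\chi$-bounds for $\chi$-bounded graph classes, arXiv:2605.08848.
\end{thebibliography}

\end{document}
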